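\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ms}{\overline{M}}
\newcommand{\Mct}{M^{\mathrm{ct}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}

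\title{The Gorenstein conjecture in compact type: the last case and the genus two kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gorenstein property for the tautological ring of $\Mct_{g,n}$ has been decided for every pair $(g,n)$ except $(2,7)$. We prove that it holds there. The ring is therefore Gorenstein exactly when $g\le1$ or $2g+n\le 11$.

We also treat genus two with any number of markings. We prove the conjecture of Canning, Larson, and Schmitt on the kernel of the $\lambda_g$ pairing in this genus, show that $\lambda_2$ multiplies every cohomology class into a tautological one, establish hard Lefschetz and the Hodge--Riemann relations for the Gorenstein quotient, and compute its Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

The class $\lambda_g$ vanishes on stable curves that are not of compact type. It therefore defines a pairing on the tautological Chow ring of $\Mct_{g,n}$,
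\begin{equation}\label{eqn:pairing}
R^i(\Mct_{g,n})\times R^{2g-3+n-i}(\Mct_{g,n})\to\QQ,\qquad \pair xy=\int_{\Ms_{g,n}}\bar x\,\bar y\,\lambda_g,
\end{equation}
where $\bar x$ and $\bar y$ are any extensions. The ring is \emph{Gorenstein} if \eqref{eqn:pairing} is perfect for all $i$. Faber and Pandharipande proposed that this is always so \cite{FP,Pan}. The following theorem says exactly when it is.

\begin{theorem}\label{thm:classification}
The ring $R^*(\Mct_{g,n})$ is Gorenstein if and only if $g\le 1$ or $2g+n\le 11$.
\end{theorem}

All cases but one are due to others. Keel treated $g=0$ \cite{Keel} and Tavakol treated $g=1$ \cite{Tav}. Petersen showed that the property fails for $g=2$ and $n\ge8$ \cite{Pet16}. Canning, Larson, and Schmitt showed that it fails whenever $g\ge2$ and $2g+n\ge12$, and verified the remaining cases by computer, apart from $(g,n)=(2,7)$ \cite[Theorems 1 and 2]{CLS}. There the pairing of $R^4$ with itself was left open, with the upper bound $\dim R^4\le 52330$. The symmetry of the tautological Betti numbers \cite[Theorem 3.6]{Pet16} says nothing about this middle degree.

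We settle that case by describing the pairing in genus two for all $n$. Call a tautological class \emph{invisible} if it pairs to zero with every tautological class. Let $G_n^*$ be the quotient of $R^*(\Mct_{2,n})$ by the invisible classes. Its socle is in degree $n+1$.

\begin{theorem}\label{thm:main}
Let $n\ge0$.
\begin{enumerate}
\item\label{it:kernel} An invisible class in $R^i(\Mct_{2,n})$ is zero unless $5\le i\le n-3$.
\item\label{it:taut} For every $x\in H^*(\Ms_{2,n})$ there is a tautological class $x'$ with $\lambda_2x=\lambda_2x'$. The assignment $x\mapsto x'$ defines a ring homomorphism $H^*(\Ms_{2,n})\to G^*_n$.
\item\label{it:HL} Let $h$ be an ample class on $\Ms_{2,n}$ and let $2i\le n+1$. Then $h^{n+1-2i}:G_n^i\to G_n^{n+1-i}$ is bijective, and $(-1)^i\pair x{h^{n+1-2i}x}>0$ for every nonzero $x\in G_n^i$ with $h^{n+2-2i}x=0$.
\end{enumerate}
\end{theorem}

The range in \eqref{it:kernel} is empty for $n\le7$, and this completes the proof of Theorem~\ref{thm:classification}. Both of its bounds are attained at $n=8$, since the ring is not Gorenstein there.

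Canning, Larson, and Schmitt conjecture that \eqref{eqn:pairing} is perfect for $i\le3$ and has rank $\dim R^4$ for $i=4$ \cite[Conjecture 3]{CLS}. They prove the case $i=1$. Statement \eqref{it:kernel} is the whole conjecture for $g=2$. We do not prove it for $g\ge3$.

In Section~\ref{sec:radical} we extend the pairing to all of $H^*(\Mct_{2,n})$ and find its radical. The pairing takes values in $H^2(\Mct_2)$, and this degree is so low that it can be evaluated on two fibers of the forgetful map, one smooth and one singular. This proves \eqref{it:taut} and \eqref{it:HL}. Section~\ref{sec:chow} proves \eqref{it:kernel}, first in cohomology and then in the Chow ring. Appendix~\ref{sec:ranks} gives a generating function for the ranks of the pairing. It yields $\dim G_7^4=52330$, which is the upper bound above.

\subsection{Conventions and attribution}

We work over the complex numbers, with rational coefficients in Chow groups and cohomology. We use the standard generators of the tautological ring and the rules for restricting them to the boundary \cite[Appendix A]{GP}.

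The decomposition in Proposition~\ref{prop:decomp} is Petersen's \cite{Pet16}, as is the idea of locating tautological classes inside it. We include a proof in the form we need. The separation of a primitive part in Section~\ref{sec:chow} is modeled on the tautological classes with twisted coefficients of Petersen, Tavakol, and Yin \cite{PTY}. The homomorphism in Theorem~\ref{thm:main}\eqref{it:taut} is an analogue of the tautological projection for abelian varieties of \cite{CMOP}.

\section{Two fibers and the radical of the pairing}\label{sec:radical}

Write $X=X_n=\Mct_{2,n}$ and $B=\Mct_2$. The forgetful map $\pi:X\to B$ is representable, flat, and projective, of relative dimension $n$. Let $\iota:D\to B$ be the divisor of reducible curves, $\delta$ its class, and $U=M_2$ its complement. The gluing map $\xi:M_{1,1}^2\to B$ is an \'etale double cover of $D$.

The Torelli map identifies $B$ with $A_2$. Thus $B$ is the quotient of the smooth variety $B'=A_2[3]$ by a finite group. Theorems stated for varieties will be applied equivariantly over $B'$.

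Both $U$ and $D$ have the rational cohomology of a point, so $H^*(B)=\QQ\oplus\QQ\delta$. Define $\epsilon:H^*(B)\to\QQ$ by $\epsilon(1)=0$ and
\[
\epsilon(\delta)=\int_{\Ms_2}\lambda_2\delta_1=\frac1{1152}.
\]

\begin{definition}
For $x,y\in H^*(X)$, set $\pair xy=\epsilon\bigl(\pi_*(xy)\bigr)$.
\end{definition}

The classes $\delta_0,\delta_1$ span $H^2(\Ms_2)$, and $\lambda_2\delta_0=0$. Since $X$ is the preimage of $B$ in $\Ms_{2,n}$, the projection formula gives $\pair xy=\int\bar x\bar y\lambda_2$ whenever $x$ and $y$ extend to classes $\bar x$ and $\bar y$ on $\Ms_{2,n}$. So the definition agrees with \eqref{eqn:pairing}.

\subsection{The fibers}

The fiber of $\pi$ over a smooth curve $C$ is the Fulton--MacPherson space $C[n]$. To describe the other fibers, put
\[
Y_S=\Mct_{1,S\sqcup\{\bullet\}}\times \Mct_{1,S^c\sqcup\{\bullet\}}\qquad\text{for }S\subseteq\{1,\dots,n\}.
\]
Let $\xi_S:Y_S\to X$ be the gluing map, and let $\rho_S:Y_S\to M_{1,1}^2$ forget all markings but $\bullet$. The map $\rho_S$ is smooth and projective, and $\pi\xi_S=\xi\rho_S$. Fix $(E_1,E_2)\in M_{1,1}^2$ with image $o\in D$, and let $F_S$ be the fiber of $\rho_S$ over it. The varieties $F_S$ are the irreducible components of the fiber $X_o$.

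Write $\VV_{a,b}$, with $a\ge b\ge0$, for the local system on $B$ attached to the irreducible representation of $\Sp_4$ of highest weight $(a,b)$. It is pure of weight $a+b$. Write $\VV_a=\Sym^aH^1(E)$ on $M_{1,1}$.

\begin{lemma}\label{lem:fibers}
Let $F$ be $C[n]$ or $F_S$.
\begin{enumerate}
\item The local system formed by $H^q(F)$ is a sum of Tate twists of systems $\VV_{a,b}$, respectively $\VV_a\boxtimes\VV_b$, with $a+b\le\min(q,2n-q)$.
\item A monodromy invariant class on $F$ that is orthogonal to the restrictions of all tautological classes of $X$, respectively $Y_S$, is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $H^*(C[n])$ is generated over $H^*(C^n)$ by boundary divisors \cite{FM}. The fiber of $\Mct_{1,m+1}\to M_{1,1}$ is a direct factor of $E[m+1]$, by translation, so its cohomology is likewise generated over $H^*(E^m)$ by boundary divisors. The monodromy groups $\Sp_4(\ZZ)$ and $\SL_2(\ZZ)^2$ are Zariski dense in $\Sp_4$ and $\SL_2^2$. Hence these presentations are surjections of algebraic representations, compatible with Hodge structures. This gives (1) with the bound $a+b\le q$. Poincar\'e duality gives the other bound.

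The groups are reductive, so the presentations remain surjective on invariants. By the first fundamental theorem of symplectic invariant theory, the invariants in $H^*(C^n)$ and in $H^*(E^m)$ are generated by point classes and diagonals. These are restrictions of tautological classes. So every invariant class on $F$ is such a restriction. By reductivity again, the Poincar\'e pairing is perfect on invariants, which proves (2).
\end{proof}

\begin{proposition}[Petersen]\label{prop:decomp}
There is an isomorphism, compatible with mixed Hodge structures on cohomology,
\begin{equation}\label{eqn:decomp}
R\pi_*\QQ\simeq\bigoplus_q\bigl(L^q\oplus\iota_*W^q\bigr)[-q],
\end{equation}
where $L^q$ and $W^q$ are local systems on $B$ and $D$, pure of weight $q$. The restriction map $H^q(X_o)\to\bigoplus_SH^q(F_S)$ is injective.
\end{proposition}

\begin{proof}
The sheaves $R^q\pi_*\QQ$ are locally constant on $U$. They are also locally constant on $D$. Indeed, $X\times_BM_{1,1}^2$ is the union of the $Y_S$. A nonempty intersection of these is a product of two genus one spaces of compact type with spaces $\Ms_{0,m}$, and is smooth and proper over $M_{1,1}^2$. So the Mayer--Vietoris spectral sequence consists of local systems.

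By the decomposition theorem \cite{BBD,Saito}, $R\pi_*\QQ$ is a sum of shifts of pure intersection complexes. The previous paragraph shows that these come from local systems on $U$ or on $D$. Those on $U$ extend to local systems on $B$ by Lemma~\ref{lem:fibers}. Since $B$ and $D$ are smooth, all the intersection complexes are shifted local systems on their supports. This is \eqref{eqn:decomp}.

Taking stalks, we find that $H^q(X_o)$ is pure of weight $q$. The kernel of its restriction to $\bigsqcup F_S$ is the part of weight less than $q$ \cite[Proposition 8.2.5]{Del}, so it is zero.
\end{proof}

We need the following part of Petersen's calculation of the cohomology of local systems on $A_2$. He states it for compactly supported cohomology, and we have dualized.

\begin{theorem}[{\cite[Theorem 2.1]{Pet15}}]\label{thm:A2}
Let $(a,b)\ne(0,0)$. Then $H^p(B,\VV_{a,b})=0$ unless $a+b$ is even and $2\le p\le4$. The part of weight $p+a+b$ vanishes for $p=2$ unless $a=b\ge4$, and it vanishes for $p=4$ unless $a=b\ge5$.
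\end{theorem}

\subsection{The radical}

Write $L^q=L_0^q\oplus L_+^q$, where $L^q_0$ is constant and $L_+^q$ is a sum of nontrivial irreducible systems. Then \eqref{eqn:decomp} gives $H^*(X)=T\oplus N$, with
\begin{align*}
T&=\bigoplus_q\ H^0(B,L_0^q)\oplus H^2(B,L_0^q)\oplus H^0(D,W^q),\\
N&=\bigoplus_q\ H^*(B,L_+^q)\oplus H^{>0}(D,W^q).
\end{align*}

\begin{proposition}\label{prop:radical}
For $x\in H^*(X)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $x\in N$;
\item[(b)] $\pair xy=0$ for all $y\in H^*(X)$;
\item[(c)] $\pair xy=0$ for all tautological $y$.
\end{enumerate}
Consequently $G_n^*\simeq H^*(X)/N$ as rings.
\end{proposition}

\begin{proof}
We first show that (a) implies (b). The map $(x,y)\mapsto\pi_*(xy)$ is induced by a morphism
\[
R\pi_*\QQ\otimes R\pi_*\QQ\to\QQ_B[-2n],
\]
namely cup product followed by the trace. On summands $\mathcal F[-q]$ and $\mathcal F'[-q']$ of \eqref{eqn:decomp}, it is an element of $\Ext^e(\mathcal F\otimes\mathcal F',\QQ_B)$, where $e=q+q'-2n$. Classes $x\in H^p(\mathcal F)$ and $y\in H^{p'}(\mathcal F')$ can therefore pair nontrivially only if
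\begin{equation}\label{eqn:degrees}
p+p'+e=2.
\end{equation}
The Ext group vanishes for $e<0$. If either sheaf is supported on $D$, it vanishes for $e<2$, because $\iota^!\QQ_B=\QQ_D[-2]$.

If $x\in H^p(D,W^q)$ with $p>0$, these conditions are inconsistent with \eqref{eqn:degrees}. If $x\in H^p(B,L_+^q)$ is nonzero, then $p\ge2$ by Theorem~\ref{thm:A2}, so $p'=e=0$. Then $\mathcal F'$ is a local system on $B$ and $y$ is a global section, so we may take $\mathcal F'=L_0^{q'}$. But $\Hom(L_+^q\otimes L_0^{q'},\QQ_B)=0$. This proves (b).

Clearly (b) implies (c). To see that (c) implies (a), it now suffices to show that a homogeneous class $x\in T$ satisfying (c) is zero. Let $q$ be its degree.

\textit{Step 1: The singular fiber.}
Let $z$ be a tautological class on $Y_S$ of degree $2n-q$. The projection formula and $\xi_*1=2\delta$ give
\[
0=\pair x{\xi_{S*}z}=\epsilon\bigl(\xi_*\rho_{S*}(\xi_S^*x\cdot z)\bigr)=2\epsilon(\delta)\int_{F_S}xz.
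\]
The class $x|_{F_S}$ is monodromy invariant, so it vanishes by Lemma~\ref{lem:fibers}. This holds for all $S$, so $x|_{X_o}=0$ by Proposition~\ref{prop:decomp}.

Restriction to $X_o$ kills $H^2(B,L_0^{q-2})$. On $H^0(B,L_0^q)\oplus H^0(D,W^q)$ it is the map to the stalk at $o$, which is injective. Hence $x\in H^2(B,L_0^{q-2})$. That is, $x=\pi^*\delta\cdot m$ for some $m\in H^0(B,L_0^{q-2})$.

\textit{Step 2: The smooth fiber.}
For every tautological class $z$ on $X$ of degree $2n+2-q$, we now have
\[
0=\pair xz=\epsilon(\delta)\int_{C[n]}mz.
\]
By Lemma~\ref{lem:fibers}, the invariant class $m|_{C[n]}$ is zero. This is the value at a point of the section $m$ of a constant sheaf. So $m=0$ and $x=0$.

It follows that $N$ is an ideal and that the pairing on $H^*(X)/N$ is perfect. The image of the tautological ring in this quotient has zero orthogonal complement, so it is everything. The kernel of $R^*(X)\to H^*(X)/N$ consists of the invisible classes, by (c).
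\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:taut}]
By Proposition~\ref{prop:radical}, there is a tautological class $x'$ on $\Ms_{2,n}$ with $(x-x')|_X\in N$. Then $\int\lambda_2(x-x')y=0$ for all $y\in H^*(\Ms_{2,n})$, so $\lambda_2(x-x')=0$ by Poincar\'e duality. Conversely, this last equation implies $(x-x')|_X\in N$, by (c). The map $x\mapsto x'$ is thus the composite of the ring homomorphisms $H^*(\Ms_{2,n})\to H^*(X)\to H^*(X)/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:HL}]
The boundary of the Satake compactification of $B'$ has dimension one. Two general hyperplane sections therefore meet in a smooth complete curve $Z\subset B'$. The map $\pi_1(Z)\to\pi_1(B')$ is surjective by the Lefschetz theorem for quasiprojective varieties \cite{GM}. By Bertini's theorem, $Y=X\times_BZ$ is a smooth projective variety of dimension $n+1$. It is finite over $\Ms_{2,n}$, so $h$ is ample on it.

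On $B$ we have $\delta=10\lambda_1$ \cite{Mum}, and $\lambda_1$ has positive degree on $Z$. So there is a constant $c>0$ with
\[
\int_Yxy=c\,\pair xy\qquad\text{for all }x,y\in H^*(X).
\]
In particular the kernel of $H^*(X)\to H^*(Y)$ is contained in $N$.

It also contains $N$, as we see by restricting \eqref{eqn:decomp} to $Z$. The groups $H^{>0}(D,W^q)$ map to zero because only finitely many points of $Z$ lie over $D$. The groups $H^p(B,L_+^q)$ vanish for $p\le1$. For $p\ge2$ they map to $H^p(Z,L_+^q)$, which is zero because the monodromy on $Z$ is Zariski dense in $\Sp_4$.

Thus $G_n^*$ is a subring of $H^*(Y)$ that contains $h$ and consists of algebraic classes. Hard Lefschetz on $Y$ shows that $h^{n+1-2i}$ is injective on $G_n^i$. It is bijective because $G_n^i$ and $G_n^{n+1-i}$ are dual. A class of $G_n^i$ killed by $h^{n+2-2i}$ is a primitive rational class of type $(i,i)$ on $Y$. The Hodge--Riemann relations on $Y$ give the inequality.
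\end{proof}

\section{Invisible classes in cohomology and in the Chow ring}\label{sec:chow}

\subsection{Cohomology, and at most eight markings}

\begin{proposition}\label{prop:cohomology}
The cohomology class of an invisible element of $R^i(X_n)$ is zero unless $5\le i\le n-3$.
\end{proposition}

\begin{proof}
The class lies in $N$ by Proposition~\ref{prop:radical}. It is algebraic, so it lies in the part of $H^{2i}(X)$ of lowest weight $2i$. If it is nonzero, some summand $H^p(B,L_+^q)$ or $H^p(D,W^q)$ of $N$, with $p+q=2i$, has a nonzero part of weight $p+q$.

In the first case that part comes from a constituent $\VV_{a,b}$ with $a+b\le q\le 2n-a-b$, by Lemma~\ref{lem:fibers}. Since $q\equiv a+b\equiv0\pmod 2$, the degree $p$ is even. By Theorem~\ref{thm:A2}, either $p=2$ and $a+b\ge8$, or $p=4$ and $a+b\ge10$. Both give $10\le2i\le2n-6$.

In the second case, pull back to $M_{1,1}^2$. By Proposition~\ref{prop:decomp} and Lemma~\ref{lem:fibers}, the constituents of $W^q$ are twists of $\VV_a\boxtimes\VV_b$ with $a+b\le q\le2n-a-b$. Their cohomology vanishes unless $a$ and $b$ are even. So $p$ is even and positive, hence $p=2$. By the Eichler--Shimura isomorphism, the lowest weight part of $H^1(M_{1,1},\VV_a)$ vanishes unless there is a cusp form of level one and weight $a+2$. Hence $a,b\ge10$, and $22\le2i\le2n-18$.
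\end{proof}

\begin{corollary}\label{cor:small}
Theorem~\ref{thm:main}\eqref{it:kernel} holds for $n\le8$.
\end{corollary}

\begin{proof}
The cycle class map from the Chow ring to the cohomology ring is an isomorphism for $\Ms_{1,m}$ with $m\le10$ and for $\Ms_{2,n}$ with $n\le9$ \cite{CL}. By excision, for $n\le8$,
\[
CH^*(X_n)\simeq\operatorname{coker}\bigl(H^{*-2}(\Ms_{1,n+2})\to H^*(\Ms_{2,n})\bigr).
\]
This cokernel injects into $H^*(X_n)$ \cite[Corollaire 8.2.8]{Del}. Apply Proposition~\ref{prop:cohomology}.
\end{proof}

Corollary~\ref{cor:small} already contains the case $(2,7)$ of Theorem~\ref{thm:classification}. For larger $n$ we argue by induction, after showing that a minimal invisible class must lie in the middle degrees.

\subsection{The Abel--Jacobi map}

Let $J\to B$ be the universal Jacobian, and let $J^n$ be its $n$th fiber power. The Abel--Jacobi map $X_1\to J$ sends $(C,p)$ to $\omega_C^{-1}(2p)$, twisted along the components to have multidegree zero. If $C=E_1\cup E_2$ and $p\in E_1$, with the node as origin, its value is $(2p,0)$. Applying it to each marking gives a proper map $\alpha:X_n\to J^n$.

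Let $K_j\in R^1(X_n)$ be the pullback of $\psi$ from $X_1$ along the $j$th marking. Let $f_j:X_n\to X_{n-1}$ forget that marking.

For an abelian scheme $A$ of relative dimension $d$ over a smooth base, $CH^c(A)$ is the direct sum of subspaces on which $[k]^*=k^w$ and $[k]_*=k^{2d-w}$ for all $k\neq 0$ \cite{DM}. We say that a class in such a subspace has \emph{weight} $w$ and \emph{level} $2c-w$. Levels add under products. They are preserved by pullback and pushforward along homomorphisms over the same base. The class $\delta$ has level $2$, and pushforward along $\xi^*J^n\to J^n$ raises the level by $2$.

\begin{lemma}\label{lem:level}
If $y\in R^*(X_n)$, then $\alpha_*y$ is a sum of classes of levels $0$ and $2$.
\end{lemma}

\begin{proof}
We have $CH^*(B)=\QQ[\delta]/\delta^2$ \cite{Mum} and $CH^*(M_{1,1})=\QQ$. Compare the $\psi$ and $\kappa$ classes at a vertex with their pullbacks under forgetful maps. At a vertex of genus $0$ or $1$, those of positive degree are tautological boundary classes. At a vertex of genus $2$, they are polynomials in the classes $K_j$, up to tautological boundary classes. Descending induction on the number of edges shows that $R^*(X_n)$ is spanned by the products
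\[
\xi_{\Gamma*}1\cdot(\text{monomial in }K_1,\dots,K_n),
\]
where $\xi_\Gamma$ is the gluing map of a stable tree $\Gamma$.

Let $\theta\in CH^1(J)$ be the polarization class of weight $2$. Its pullback to $X_1$ has positive degree on the fibers over $B$. Since $CH^1(X_1)$ is spanned by $\psi$ and $\delta$, the class $\psi$ is the pullback of an element of $\QQ\theta+\QQ\delta$. By the projection formula, we need only consider
\[
r\cdot(\alpha\xi_\Gamma)_*1,\qquad r\in\QQ[\theta_1,\dots,\theta_n,\delta].
\]

Suppose $\Gamma$ has a vertex of genus two and valence $m$. Then $\alpha\xi_\Gamma$ is the projection to $X_m$, followed by $\alpha:X_m\to J^m$ and a diagonal homomorphism $J^m\to J^n$. The projection pushes $1$ to $1$ or $0$. The space $X_m$ is birational to the $m$th fiber power of $X_1$ over $B$. So $\alpha_*[X_m]=\prod_j\pr_j^*\gamma$, where $\gamma=\alpha_*[X_1]\in CH^1(J)$. The hyperelliptic involution shows that $[-1]^*\gamma=\gamma$. Thus $\gamma$ is a class of level $0$ plus a multiple of $\delta$. Since $\delta^2=0$, the claim follows in this case.

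Otherwise $\Gamma$ has two vertices of genus one. At each, take the half-edge pointing toward the other as the origin. The positions of the remaining special points define a proper surjection from the stratum to an abelian scheme $\mathcal E_1^{m_1}\times\mathcal E_2^{m_2}$ over $M_{1,1}^2$. The map $\alpha\xi_\Gamma$ is this surjection, followed by a homomorphism to $\xi^*J^n$ and the map $\xi^*J^n\to J^n$. So $(\alpha\xi_\Gamma)_*1$ has level $2$. It is killed by $\delta$, because $\xi^*\delta=0$. The claim follows again.
\end{proof}

\begin{lemma}\label{lem:primitive}
Let $y\in R^i(X_n)$. Suppose that the pullback of $y$ along the gluing map of every boundary divisor is zero, and that $f_{j*}y=f_{j*}(K_jy)=0$ for all $j$. Then $y=0$ unless $2i=n$ or $2i=n+2$.
\end{lemma}

\begin{proof}
A cycle class $Z$ on $X\times_BX$ acts on $CH^*(X)$ by $Z(y)=\pr_{2*}(\pr_1^*y\cap Z)$. Here $y$ is regarded as an operational class, which is possible because $X$ is smooth. Two kinds of cycles annihilate the given class $y$.
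\begin{enumerate}
\item[(i)] Cycles supported on $\partial X\times_BX$, where $\partial X=X\smallsetminus M_{2,n}$. The gluing maps give a finite cover of $\partial X$, so these cycles are pushed forward from spaces on which $\pr_1^*y$ vanishes.
\item[(ii)] Cycles $\pr_1^*K_j^e\cap(f_j\times1)^*Z'$, with $e\in\{0,1\}$ and $Z'$ on $X_{n-1}\times_BX$. These send $y$ to $Z'\bigl(f_{j*}(K_j^ey)\bigr)$, by flat base change and the projection formula.
\end{enumerate}

Let $P_j$ be the first Chern class of the Poincar\'e bundle on the $j$th pair of factors of $J^n\times_BJ^n$. Set $\Pi=(\alpha\times\alpha)^*\prod_jP_j$. The Poincar\'e bundle is given, up to a sign convention, by the Deligne pairing, and $\kappa_1=0$ on $U$. So over $U$ we have
\[
(\alpha\times\alpha)^*P_j=\pm\bigl(4\Delta_j-2\pr_1^*K_j-2\pr_2^*K_j\bigr),
\]
where $\Delta_j$ is the pullback of the diagonal of the universal curve along the two $j$th markings.

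Expand the product on the open set $M_{2,n}\times_BX$. There $\prod_j\Delta_j$ is the class of the diagonal. Every other term omits some $\Delta_j$, so it is the restriction of a cycle of kind (ii). By excision, $\Pi$ is $\pm4^n$ times the diagonal of $X$, plus cycles of kinds (i) and (ii). Hence
\begin{equation}\label{eqn:fourier}
\pm4^ny=\Pi(y)=\alpha^*\pr_{2*}\Bigl(\pr_1^*(\alpha_*y)\cdot\prod_jP_j\Bigr).
\end{equation}
The second equality is base change, since $X$ and $J^n$ are flat over $B$.

Multiplication by $k$ on the first factor of $J^n\times_BJ^n$ has degree $k^{4n}$, and pullback by it multiplies $\prod_jP_j$ by $k^n$. So only the component of $\alpha_*y$ of weight $3n$ contributes to \eqref{eqn:fourier}. As $\alpha_*y$ has codimension $i+n$, that component has level $2i-n$. By Lemma~\ref{lem:level} it is zero unless $2i-n\in\{0,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:kernel}]
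We use induction on $n$. By Corollary~\ref{cor:small} we may assume $n\ge9$. Let $y\in R^i(X_n)$ be invisible, with $i\le4$ or $i\ge n-2$. We verify the hypotheses of Lemma~\ref{lem:primitive}.

The classes $f_{j*}y$ and $f_{j*}(K_jy)$ are invisible by the projection formula. Their degrees are at most $4$ or at least $(n-1)-2$, so they vanish by induction.

The pullback of $y$ to a boundary divisor is the image of an element of the tensor product of the tautological rings of the two factors. The class $\lambda_2$ restricts to the product of their top Hodge classes, so this element is in the kernel of the tensor product of the two pairings. The pairings in genus $0$ and $1$ are perfect \cite{Keel,Tav}. The element is therefore zero when both factors have genus one.

Otherwise the divisor is $X_m\times\Ms_{0,n-m+2}$ with $m<n$. The element is then a sum of terms $y'\otimes y''$ with $y'$ invisible and $\deg y''\le n-m-1$. So $\deg y'\le4$ or $\deg y'\ge m-1$, and $y'=0$ by induction.

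Finally, $n\ge9$ implies that $2i<n$ or $2i>n+2$. Lemma~\ref{lem:primitive} gives $y=0$.
\end{proof}

\begin{remark}
The restriction to genus two enters through \eqref{eqn:degrees}. In genus $g$ its right side is $4g-6$, which leaves room for nontrivial local systems to pair with one another. The normal function of the Ceresa cycle is the first such contribution.
\end{remark}

\appendix

\section{The Rank of the Pairing}\label{sec:ranks}

Let $u=x+\sum_{m\ge2}u_m(t)\,x^m/m!$, where $u_m(t)=\sum_i\dim H^{2i}(\Ms_{0,m+1})\,t^i$. This series satisfies
\[
(1+u)^t=1+t^2u-t(t-1)x
\]
\cite{Get}. Put $\ell=\log(1+u)$. With $c_j$ the $j$th Catalan number, set
\[
\phi_1=\sum_{j\ge0}c_j\frac{t^j\ell^{2j}}{(2j)!},\qquad
\phi_2=\sum_{j\ge0}(c_jc_{j+2}-c_{j+1}^2)\frac{t^j\ell^{2j}}{(2j)!}.
\]
The coefficients $1,1,2,5,\dots$ and $1,1,3,14,\dots$ are the dimensions of the invariants in the even tensor powers of the standard representations of $\SL_2$ and $\Sp_4$.

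\begin{proposition}\label{prop:ranks}
We have $\displaystyle\sum_{n,i}\dim G_n^i\;t^i\frac{x^n}{n!}=(1+t)\Sigma_1+\Sigma_2-\Sigma_3$, where
\[
\Sigma_1=e^{(1+t)\ell}\phi_2,\qquad
\Sigma_2=\frac12\Bigl(\frac{\partial u}{\partial x}\,e^{2t\ell}\phi_1^2+\frac{t+e^{(1+t)\ell}}{1+t}\Bigr),\qquad
\Sigma_3=\frac12e^{(1+t)\ell}\bigl(1+\phi_1^2\bigr).
\]
\end{proposition}

\begin{proof}
Let $H=\SL_2\wr S_2\subset\Sp_4$ be the Zariski closure of the monodromy group of $D$. By Proposition~\ref{prop:radical} we must compute the graded dimension of $T$. We have $H^0(B,L_0^q)=H^q(C[n])^{\Sp_4}$. The stalk of \eqref{eqn:decomp} at $o$ gives
\[
\dim H^0(D,W^q)=\dim H^q(X_o)^H-\dim H^q(C[n])^H.
\]
So it suffices to show that $\Sigma_1$, $\Sigma_2$, and $\Sigma_3$ are the generating functions of $H^*(C[n])^{\Sp_4}$, $H^*(X_o)^H$, and $H^*(C[n])^H$.

These cohomology groups are pure. We may therefore compute them by adding compactly supported Euler characteristics of strata in the representation ring, recording weight $w$ by $t^{w/2}$. For a curve $A$ with class $[A]$, inclusion--exclusion gives $[\Conf_kA]=[A]([A]-1)\cdots([A]-k+1)$. Configurations on $A$ with rational tails attached thus have generating function $(1+u)^{[A]}=e^{[A]\ell}$.

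Take $[C]=1+t-t^{1/2}V$, where $V$ is the standard representation. The $\Sp_4$-invariants of $e^{[C]\ell}$ are $\Sigma_1$. The $H$-invariants are $\Sigma_3$, since the character of $V$ vanishes on the nonidentity component of $H$.

A point of $X_o$ consists of such configurations on $E_1\smallsetminus0$ and $E_2\smallsetminus0$, together with a chain of rational bridges. A bridge carries a nonempty configuration on $\Gm$ modulo scaling, so it has generating function $\beta=(e^{(t-1)\ell}-1)/(t-1)$. Differentiating the equation for $u$ shows that $1/(1-\beta)=\partial u/\partial x$. The $\SL_2^2$-invariants are therefore $(\partial u/\partial x)\,e^{2t\ell}\phi_1^2$.

It remains to find the trace of the exchange of the two factors on these invariants. The markings are labeled, so for $n>0$ the exchange preserves only the strata with a single bridge carrying all the markings. It acts on the bridge by inversion, whose trace on $[\Gm]$ is $t+1$. Including $n=0$, the trace is $1+(e^{(1+t)\ell}-1)/(1+t)$. Averaging gives $\Sigma_2$.
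\end{proof}

\begin{example}
For $n=2,3,4$ the proposition gives
\[
(1,5,5,1),\qquad(1,11,24,11,1),\qquad(1,23,101,101,23,1),
\]
in agreement with \cite[Table 1]{CLS}.
\end{example}

\begin{example}
The coefficients of $x^m/m!$ in $\ell$, for $1\le m\le7$, are
\[
1,\quad0,\quad t,\quad t+t^2,\quad t+11t^2+t^3,\quad t+36t^2+36t^3+t^4,\quad t+92t^2+407t^3+92t^4+t^5.
\]
The coefficients of $t^4x^7/7!$ in $(1+t)\Sigma_1$, $\Sigma_2$, and $\Sigma_3$ are $14550$, $\frac12(90640+1024)$, and $8052$. Hence
\[
\dim G_7^4=14550+45832-8052=52330.
\]
Together with the bound $\dim R^4(\Mct_{2,7})\le52330$ of \cite{CLS}, this proves a second time that the middle pairing is perfect. This second proof does not use Section~\ref{sec:chow}.
\end{example}

\end{document}
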